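\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{High energy neutrino signals of any number of sterile neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of the shower to muon event ratio for extragalactic neutrinos when the three active flavors mix with $n$ sterile flavors through an arbitrary unitary matrix. For source ratios $1:2:0$, and under simple conditions on the detector response, we obtain in closed form the minimum for every $n\ge1$ and the maximum for every $n\ge2$, together with matrices that attain them. The maximum for $n=1$ is bracketed, to about 3\% in our examples. The results follow from sharp flux inequalities, which also cover other source ratios. Earlier analytic bounds were limited to $n\le1$. We find that the maximum grows linearly with $n$, and that the largest muon neutrino fraction is $(2n+2)/(2n+3)$. The event ratio can therefore set a lower limit on the number of sterile neutrinos without tau identification.
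\end{abstract}

\maketitle

\section{Introduction}

The flavor composition of extragalactic neutrinos is now a measured quantity. IceCube finds best fit fractions $f_e:f_\mu:f_\tau=0.30:0.37:0.33$ \cite{IC}, consistent with pion decay sources and standard mixing. The uncertainties are still large. Since $\nu_e$ and $\nu_\tau$ showers look alike, most of the information comes from comparing the number of showers with the number of muons.

Dutta, Reno and Sarcevic proposed this comparison as a test of sterile neutrinos \cite{DRS}. They showed that the ratio $R$ of upward shower and muon rates separates a $2+2$ mixing matrix, a $1+3$ matrix and the case of no mixing. Flavor ratios have also been evaluated for other models with one sterile state \cite{Athar,Donini,Brdar,Arguelles}, for a model with two \cite{Hollander}, and for pseudo-Dirac neutrinos \cite{Beacom,Esmaili}. Recently, $3+1$ mixing was fitted to the IceCube measurement \cite{BL}.

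Sterile neutrinos within the laboratory limits at the eV scale change the composition very little \cite{BL}. However, Lorentz violation or new potentials can dominate the propagation at high energies, and the mixing matrix is then restricted by unitarity alone. The resulting bounds for three flavors were derived in Refs.~\cite{XHR,ABM}. The work closest to ours is that of Ahlers, Bustamante and Willesen \cite{ABW}, who extended the bounds to one sterile flavor, taken as representative of any number. Their boundary is built from forty classes of candidate extrema. It does not impose the orthogonality of the rows of the mixing matrix, so, as they point out, it need not be attained.

In this paper, we find the extreme values of $R$ over all unitary matrices with $n$ sterile flavors, with orthogonality fully imposed. One case, the maximum for $n=1$, is only bracketed. We show that the range of $R$ depends strongly on $n$.

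\section{Mixing Models and Flux Bounds}

We take $n\ge1$ and write
\begin{equation}
N=n+3\ ,\qquad M=n+2\ .
\end{equation}
Flavor states and propagation eigenstates are related by an $N\times N$ unitary matrix $U$. With all oscillations averaged, the fluxes at the Earth are
\begin{equation}
F_\alpha=\sum_\beta P_{\alpha\beta}F^S_\beta\ ,\qquad
P_{\alpha\beta}=\sum_i|U_{\alpha i}|^2|U_{\beta i}|^2\ .
\end{equation}
The source fluxes $F^S$ contain $\nu_e$ and $\nu_\mu$ and no other flavor. From here on, $(\alpha,\beta)$ stands for either $(e,\mu)$ or $(\mu,e)$, and $\sigma=F^S_\alpha/F^S_\beta$. Pion decay gives $\sigma=1/2$ for the first choice and $\sigma=2$ for the second.

The bounds involve one function of a real parameter $t\le1$,
\begin{equation}
g(t)=\begin{cases}1/(M-1)\ , & t\le-2/M\ ,\\
\min(g_1,g_2)\ , & -2/M\le t\le1\ ,\end{cases}
\end{equation}
where
\begin{equation}
g_1=\frac{1-t}{M}-\gamma\ ,\qquad
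\gamma=\frac{t^2(M-2)^2}{4(1+t)M(M-1)}\ ,\qquad
g_2=\frac{1-t}{M}-\frac{t^2(M-2)}{8M}\ .
\end{equation}
It is continuous, and $g=g_1$ for $-2/M\le t\le(M-3)/(M-1)$.

Our main result is the following. Let $p=g(t)/\sigma$ and suppose that $t\le p$. Then every unitary $U$ gives
\begin{equation}
F_\beta\ \ge\ p\,F_\alpha+t\,F_\tau\ ,
\label{main}
\end{equation}
provided that one of these conditions holds:
\begin{equation}
{\rm (A)}\quad(n+1)\sigma^2\ge1+\sigma\ ;\qquad\quad
{\rm (B)}\quad\sigma=\tfrac12,\quad n\ge2,\quad t\ge0\ .
\end{equation}
Equality is attained by a matrix in which $\nu_\alpha$ does not mix at all. Condition (A) covers every ratio $0<\sigma<\infty$ once $n$ is large enough.

For $n=1$ and $\sigma=1/2$ we have a weaker statement, which we do not claim to be sharp. There, Eq.~(\ref{main}) holds for any pair $(p,t)$ with
\begin{equation}
0\le t\le p\le\frac{1+t}{2}\ ,\qquad
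\frac p2+\frac{p^2}{16}+\frac{t^2}{15}\le\frac{1-t}{3}\ .
\label{n1}
\end{equation}
The next two sections prove these statements. We use only standard matrix facts, namely Cauchy interlacing and the variational principle for sums of eigenvalues \cite{HJ}.

\section{Sources with One Flavor}

Let $v$ be a unit vector with $r$ components, and put $y_i=|v_i|^2$ and $D={\rm diag}(y)$. The quadratic form $D$, restricted to the space $v^\perp$ orthogonal to $v$, has the characteristic polynomial $v^\dagger{\rm adj}(X-D)v$. This is
\begin{equation}
\chi_y(X)=\sum_iy_i\prod_{j\ne i}(X-y_j)=X\,\Pi'(X)-r\,\Pi(X)\ ,\qquad
\Pi(X)=\prod_j(X-y_j)\ .
\label{chi}
\end{equation}
Its $r-1$ roots interlace the $y_i$. When $v$ is the $\beta$ row of a mixing matrix and $w$ is the $\tau$ row, $P_{\beta\beta}=\sum y_i^2$ and $P_{\beta\tau}=w^\dagger Dw$. Hence $P_{\beta\tau}$ lies between the smallest root of $\chi_y$ and the largest, $\lambda_{\max}(y)$.

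\emph{Reduction to two values.} Fix a number $\lambda$ and, if desired, one entry of $y$. Among the probability vectors with $\chi_y(\lambda)=0$, if there are any, $\sum y_i^2$ is minimized by one whose free entries take at most two distinct positive values. The argument is that of Riener for Timofte's degree principle \cite{Timofte,Riener,RS}, and we repeat it for this case.

The admissible polynomials $\Pi$ form a compact set. Since $\sum y_i=1$, the quantity $\sum y_i^2$ is an affine function of their coefficients. Choose a minimizer whose coefficient vector has the largest Euclidean norm. Suppose that three of its free entries are positive and distinct. Write $\Pi=\Pi_3\widetilde\Pi$, where the cubic $\Pi_3$ has these three roots.

For any small real polynomial $Q$ of degree at most two, $\Pi_3\pm Q$ still has three positive roots. By Eq.~(\ref{chi}), preserving $\sum y_i=1$ and $\chi_y(\lambda)=0$ imposes two homogeneous linear conditions on $Q$, so there is a solution $Q\ne0$. Then $\Pi$ is the midpoint of the two admissible polynomials $(\Pi_3\pm Q)\widetilde\Pi$. Both are minimizers and one has a larger norm, which is a contradiction.

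\emph{The bound for $M$ states.} We now show that for $-2/M\le t\le1$, any probability vector $y$ with $M$ entries, and any root $\lambda$ of $\chi_y$,
\begin{equation}
\sum_iy_i^2-t\lambda\ \ge\ g(t)\ .
\label{one}
\end{equation}
By the reduction, we may take $k$ entries equal to $a$, $l$ entries equal to $b$, and the others zero. With $L=k+l$, Eq.~(\ref{chi}) leaves three possibilities: $\lambda$ is a repeated positive entry, or $\lambda=Lab$ with $k,l\ge1$, or $\lambda=0$.

If $\lambda=a$ is repeated, the left side of Eq.~(\ref{one}) is at least
\begin{equation}
2a^2+\frac{(1-2a)^2}{M-2}-ta\ \ge\ g_2\ .
\label{pair}
\end{equation}

If $\lambda=Lab$, put $a=1/L+\omega\sqrt{l/(kL)}$ and $b=1/L-\omega\sqrt{k/(lL)}$. The left side becomes
\begin{equation}
\frac{1-t}{L}+(1+t)\omega^2-\frac{t\omega(l-k)}{\sqrt{klL}}
\ \ge\ \frac1{1+t}\left[\frac1L-\frac{t^2L}{4(L-1)}\right] ,
\label{single}
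\end{equation}
where we minimized over $\omega$ and used $(l-k)^2/(kl)\le(L-2)^2/(L-1)$. For $L=M$ the right side is $g_1$. For $2\le L<M$ the bracket is larger by
\[
(M-L)\left[\frac1{LM}-\frac{t^2}{4(L-1)(M-1)}\right]\ge0\ .
\]

If $\lambda=0$, one entry vanishes and $\sum y_i^2\ge1/(M-1)$. This number is the left side of Eq.~(\ref{single}) for $L=M$, $k=1$ and $a=0$, so it is at least $g_1$. This proves Eq.~(\ref{one}).

\emph{Extremal matrices.} The value $P_{\beta\beta}-tP_{\beta\tau}=g_1$ is attained by the orthonormal rows
\begin{equation}
v=\bigl(\sqrt a,\ \sqrt{1-a}\;\hat e\bigr)\ ,\qquad
w=\bigl(\sqrt{1-a},\ -\sqrt a\;\hat e\bigr)\ ,\qquad
a=\frac1M+\frac{t(M-2)}{2M(1+t)}\ ,
\label{rows}
\end{equation}
where $\hat e$ is the unit vector with $M-1$ equal components. For $t\le-2/M$, the choice $a=0$ gives the value $1/(M-1)$. For $t\ge0$, the value $g_2$ is attained by $w=(1,-1,0,\dots,0)/\sqrt2$ and $v_i=\sqrt{y_i}$, with $y=(a,a,b,\dots,b)$ and $a=1/M+t(M-2)/(4M)$.

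\section{Sources with Two Flavors}

We return to $N$ states and set $x_i=|U_{\alpha i}|^2$ and $y_i=|U_{\beta i}|^2$. Direct substitution gives
\begin{equation}
\frac{F_\beta-pF_\alpha-tF_\tau}{F_\beta^S}=J-\sigma p\ ,\qquad
J=P_{\beta\beta}-tP_{\beta\tau}+C\ ,
\end{equation}
with
\begin{equation}
C=\sigma p\,(1-P_{\alpha\alpha})+(\sigma-p)P_{\alpha\beta}-\sigma tP_{\alpha\tau}\ .
\end{equation}
For $p=g/\sigma$, Eq.~(\ref{main}) is the statement $J\ge g$. If $\nu_\alpha$ does not mix, then $C=0$, and the rows just constructed for the other $M$ states give $J=g$. It remains to show that no mixing of $\nu_\alpha$ lowers $J$.

We denote the smallest entry of $y$ by $y_0=\epsilon$ and the next smallest by $\eta$. We also put $q=1-\epsilon$ and $\kappa=\sigma+g-g/\sigma$.

\emph{The case $t\le0$.} Here (A) holds, apart from $t=0$ under (B), which is included in the next case. Since $F_\tau\ge0$ and $g$ is constant below $-2/M$, it is enough to treat $-2/M\le t\le0$. Then $1/M\le g\le1/(M-1)$, and (A) gives $\kappa\ge2g\ge|t|$. From $1-P_{\alpha\alpha}\ge P_{\alpha\beta}$ we have $C\ge\kappa P_{\alpha\beta}$.

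Let $\lambda_1\le\lambda_2$ be the two smallest roots of $\chi_y$. The $\alpha$ and $\tau$ rows are orthonormal vectors in $v^\perp$, so $P_{\alpha\beta}\ge\lambda_1\ge\epsilon$ and $P_{\alpha\beta}+P_{\beta\tau}\ge\lambda_1+\lambda_2$. Delete $y_0$ and divide the other entries by $q$. Call the result $y'$, and call the smallest root of $\chi_{y'}$ $\lambda'$. The vectors of $v^\perp$ with vanishing zeroth component form a subspace of codimension one, so interlacing gives $\lambda_2\ge q\lambda'$. By Eq.~(\ref{one}),
\begin{equation}
J\ge\sum_iy_i^2+|t|\lambda_2+\kappa\lambda_1
\ge q^2\Bigl(\sum_iy_i'^2+|t|\lambda'\Bigr)+2g\epsilon
\ge g(q^2+2\epsilon)\ge g\ .
\end{equation}

\emph{The case $t\ge0$: a lower bound on $C$.} From $P_{\alpha\tau}\le1-P_{\alpha\alpha}-P_{\alpha\beta}$,
\begin{equation}
C\ge B_1(1-P_{\alpha\alpha})+B_2P_{\alpha\beta}\ ,\qquad
B_1=\sigma(p-t)\ ,\quad B_2=\sigma-p+\sigma t\ .
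\end{equation}
By assumption $B_1\ge0$. Since $g\le(1-t)/M$, we have $g\le\sigma^2$ under both (A) and (B), so $B_2\ge0$. The same signs hold under Eq.~(\ref{n1}). We define
\begin{equation}
A=2B_1+\frac NMB_2\ ,\qquad \delta=A-\frac{2-t}{M}\ ,\qquad
h=\frac{\epsilon M\eta}{\epsilon+M\eta}\ .
\end{equation}
The values found below show that $A>0$ in every case. If $\epsilon=0$, deleting $y_0$ leaves $\lambda_{\max}$ unchanged, and $J\ge g$ follows from Eq.~(\ref{one}). We therefore take $\epsilon>0$.

Every $x_i$ is at most $1-y_i\le q$. If the largest, $x$, is at least $1/2$, then $P_{\alpha\alpha}\le x^2+(1-x)^2\le q^2+\epsilon^2$. Otherwise $P_{\alpha\alpha}\le1/2$. In both cases $1-P_{\alpha\alpha}\ge2\epsilon q\ge2h$, where the last step uses $M\eta\le q$.

Orthogonality of the $\alpha$ and $\beta$ rows and the Cauchy--Schwarz inequality give $x_0\epsilon\le M\sum_{i\ne0}x_iy_i$, so $P_{\alpha\beta}\ge Nx_0\epsilon/M$. Also $P_{\alpha\beta}\ge x_0\epsilon+(1-x_0)\eta$. Eliminating $x_0$ yields $P_{\alpha\beta}\ge Nh/M$. Therefore
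\begin{equation}
C\ge Ah\ .
\end{equation}

\emph{Two small entries.} Put $\eta_0=AM/(2N)$ and suppose that $\eta\le\eta_0$. Since $h\ge M\epsilon/N$, we have $C\ge2\epsilon\eta$. Merge $\epsilon$ and $\eta$ into a single entry. This gives a vector $y'$ with $M$ entries and raises $\sum y_i^2$ by exactly $2\epsilon\eta$. Thus $J\ge g$ follows from Eq.~(\ref{one}) if $\lambda_{\max}(y')\ge\lambda$, where $\lambda=\lambda_{\max}(y)$.

If two entries of $y'$ are at least $\lambda$, this is interlacing. Otherwise the largest entry of $y$ lies above $\lambda$ and all the other entries of $y$ and $y'$ lie below it. Then $\sum y_i/(\lambda-y_i)=0$. The function $s/(\lambda-s)$ is superadditive for $0\le s<\lambda$, so $\sum y_i'/(X-y_i')$ is nonnegative at $X=\lambda$. It tends to $-\infty$ as $X$ increases to the largest entry, so it has a zero at or above $\lambda$.

\emph{At most one small entry.} If $\eta>\eta_0$, then $C\ge\phi(\epsilon)$, with
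\begin{equation}
\phi(\epsilon)=\frac{A\epsilon M\eta_0}{\epsilon+M\eta_0}\ \ge\ A\epsilon-\frac{2N}{M^2}\epsilon^2\ .
\end{equation}
It now suffices to bound the minimum of
\begin{equation}
\Theta(y)=\sum_iy_i^2-t\lambda_{\max}(y)+\phi(y_0)
\end{equation}
over all probability vectors with $N$ entries. Because $\phi$ is strictly increasing, $y_0$ is the smallest entry of every minimizer, and we again call it $\epsilon$.

Apply the reduction of Sec.~III to a minimizer, with $y_0$ and $\lambda=\lambda_{\max}$ fixed. This cannot raise $\sum y_i^2$ or lower the largest root, so the result is again a minimizer. If $\epsilon=0$, then $\Theta\ge g$. Otherwise the remaining $M$ entries are all at least $\epsilon$ and take at most two values. Define
\begin{equation}
\Theta_0=\epsilon^2+\frac{q^2-tq}{M}+\phi(\epsilon)
\ \ge\ \frac{1-t}{M}+\delta\epsilon+c\epsilon^2\ ,\qquad c=\frac{N(M-2)}{M^2}\ .
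\end{equation}
If the largest entry is repeated, it equals $\lambda_{\max}$, and the calculation of Eq.~(\ref{pair}) gives
\begin{equation}
\Theta\ge\Theta_0-\frac{t^2(M-2)}{8M}\ge g_2+\delta\epsilon+c\epsilon^2\ .
\label{T2}
\end{equation}

Otherwise $y=(\epsilon,a,b,\dots,b)$ with $a>b\ge\epsilon$. Put $d=a-b$, so that $b=(q-d)/M$. A unit vector orthogonal to $v$ has weight at most $1-a$ on the entry $a$. Hence $\lambda_{\max}\le b+(1-a)d$, and
\[
\Theta\ge\Theta_0+\frac{(1+t)(M-1)d^2-t(M-2+\epsilon)d}{M}\ .
\]
Minimizing over $d$, we find
\begin{equation}
\Theta\ge\frac{1-t}{M}+\delta\epsilon+c\epsilon^2-\gamma\Bigl(1+\frac{\epsilon}{M-2}\Bigr)^2\ .
\label{T1}
\end{equation}
Now $2\gamma/(M-2)\le t^2/(2M)$ and $\gamma/(M-2)^2<c$. Equations (\ref{T2}) and (\ref{T1}) thus give $\Theta\ge g$ whenever
\begin{equation}
\delta\ge\frac{t^2}{2M}\ .
\label{margin}
\end{equation}

\emph{Condition (A).} We have $A\ge B_1+B_2=\kappa$ and $0\le g\le1/M$. If $\sigma\ge1$, then $\kappa\ge1$. If $\sigma<1$, then $\kappa\ge\sigma-(1-\sigma)/(\sigma M)\ge2/M$ by (A). In both cases $\delta\ge t/M$, and Eq.~(\ref{margin}) holds.

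\emph{Condition (B).} For $\sigma=1/2$ and any $p$,
\begin{equation}
\delta=\frac{(M-3)(1-t)-2p}{2M}\ .
\label{delta}
\end{equation}
The relations $t\le p=2g\le2(1-t)/M$ imply $t\le2/(M+2)$, so $g=g_1$. For $M\ge5$ the numerator of Eq.~(\ref{delta}) is at least $(1-t)(M-3-4/M)\ge6/7>t^2$, and Eq.~(\ref{margin}) holds.

The case $M=4$ needs a finer estimate. Here $t\le1/3$, $\gamma=t^2/[12(1+t)]\le1/144$, $\delta=\gamma/2$ and $c=5/8$. Equation (\ref{T2}) still suffices. Equation (\ref{T1}) reads $\Theta\ge g-\gamma\epsilon/2+(5/8-\gamma/4)\epsilon^2$, which suffices for $\epsilon\ge1/100$.

Let $\epsilon<1/100$ and $\lambda=\lambda_{\max}$. If $\lambda\le q/4$, then $\Theta\ge\Theta_0\ge g$. Otherwise $b<\lambda<a$ and $\lambda-\epsilon>1/5$. The equation $\chi_y(\lambda)=0$ then gives
\begin{equation}
q\lambda=4ab+\frac{\epsilon(a-\lambda)(\lambda-b)}{\lambda-\epsilon}
\le\frac{q^2}{4}+\frac{qd}{2}-\frac{3-5\epsilon}{4}\,d^2\ .
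\end{equation}
Since $3-5\epsilon\ge3q^2$, we obtain $\lambda\le q/4+d/2-3qd^2/4$. It follows that
\begin{equation}
\Theta\ge\Theta_0+\frac34(1+tq)d^2-\frac{td}{2}
\ge\Theta_0-\frac{t^2}{12(1+tq)}
\ge\Theta_0-\gamma\Bigl(1+\frac\epsilon2\Bigr)\ge g\ .
\end{equation}
This completes the proof of Eq.~(\ref{main}) under (A) and (B).

\emph{One sterile flavor.} Under Eq.~(\ref{n1}) we have $M=3$, $A=(2-p-t)/3>0$, $\delta=-p/3$, $c=4/9$ and $\epsilon\le1/4$. Then $\delta\epsilon+c\epsilon^2\ge-p^2/16$, while $t^2/24$ and $\gamma(1+\epsilon)^2$ are both at most $t^2/15$. Every case above therefore gives $J\ge(1-t)/3-p^2/16-t^2/15\ge p/2$, as required.

\section{Underground Event Ratios}

We now specialize to source ratios $1:2:0$. As in Ref.~\cite{DRS}, the source flavors share one spectrum, the mixing is constant over the energy range observed, and no oscillations occur inside the Earth. The shower and muon rates are then linear in the fluxes, and
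\begin{equation}
R=\frac{N_{shr}}{N_\mu}=\frac{s_eF_e+s_\mu F_\mu+s_\tau F_\tau}{m_\mu F_\mu+m_\tau F_\tau}\ .
\end{equation}
The coefficients are nonnegative, with $s_e,m_\mu>0$, and do not depend on $U$. They contain the spectrum, the threshold, attenuation, tau regeneration and the muon range. For a trial value $R$ we define
\begin{equation}
W=m_\mu R-s_\mu\ ,\qquad T=s_\tau-m_\tau R\ ,
\end{equation}
so that
\begin{equation}
N_{shr}-RN_\mu=s_eF_e+TF_\tau-WF_\mu\ .
\label{lin}
\end{equation}
An extreme value of the ratio is one for which this expression has a fixed sign and vanishes for some $U$.

For the minimum we use Eq.~(\ref{main}) with $\alpha=\mu$, $\sigma=2$, $p=W/s_e$ and $t=-T/s_e$. Condition (A) holds for every $n\ge1$. A solution of
\begin{equation}
2W=s_e\,g(-T/s_e)\ ,\qquad T\ge0\ ,
\end{equation}
is therefore the minimum $R_-$ over all unitary matrices. The equation is at most quadratic in $R$. When $T\ge2s_e/(n+2)$ at the solution, it reduces to
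\begin{equation}
R_-=\frac1{m_\mu}\left[s_\mu+\frac{s_e}{2(n+1)}\right] .
\label{Rmin}
\end{equation}
At this point $\nu_\mu$ and $\nu_\tau$ do not mix, and $\nu_e$ is shared equally among $n+1$ eigenstates.

For the maximum we take $\alpha=e$, $\sigma=1/2$, $p=s_e/W$ and $t=T/W$. For $n\ge2$, a solution of $s_e=2Wg(T/W)$ with $W>0$ is the maximum $R_+$, provided that
\begin{equation}
T\le s_e\ ,\qquad\hbox{and also}\quad T\ge0\quad\hbox{if }n\le4\ .
\label{cond}
\end{equation}
These conditions limit the net contribution of tau neutrinos to Eq.~(\ref{lin}). For $T/W\ge-2/(n+2)$, $R_+$ is given by the quadratic equation
\begin{equation}
W^2-\frac{(n+2)^2}{4(n+1)}\,T^2=\frac{n+2}{2}\,s_e\,(W+T)\ .
\label{Rmax}
\end{equation}
For $T/W\le-2/(n+2)$, which applies at large $n$ if $m_\tau>0$,
\begin{equation}
R_+=\frac1{m_\mu}\left[s_\mu+\frac{(n+1)s_e}{2}\right] .
\end{equation}
At the maximum $\nu_e$ does not mix, and the $\mu$ and $\tau$ rows are those of Eq.~(\ref{rows}). Since the unitary group is connected, every value between $R_-$ and $R_+$ occurs.

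The choice $s_e=s_\mu=s_\tau=m_\mu=1$, $m_\tau=0$ satisfies all the conditions. It gives the exact range of the fraction $f_\mu=F_\mu/(F_e+F_\mu+F_\tau)$, which involves neither the spectrum nor the detector:
\begin{equation}
\frac{4}{n+6+\sqrt{(n+2)(n+10)+4(n+2)^2/(n+1)}}\ \le\ f_\mu\ \le\ \frac{2n+2}{2n+3}\ .
\label{fmu}
\end{equation}
The lower limit applies for $n\ge2$ and the upper limit for $n\ge1$.

\section{Discussion}

The response coefficients can be read from the rates published in Ref.~\cite{DRS}. Its three scenarios have $(F_e,F_\mu,F_\tau)=(1,1,1)$, $(0.5,1,1)$ and $(1,2,0)$, which are linearly independent. For the 10 TeV threshold, its Table II gives
\begin{equation}
(s_e,s_\mu,s_\tau;m_\mu,m_\tau)=
\begin{cases}
(496,\ 78,\ 380;\ 770,\ 105)\ , & E^{-2}\ ,\\
(352,\ 81,\ 376;\ 1069.5,\ 175.5)\ , & {\rm AGN\_SS}\ ,
\end{cases}
\end{equation}
where AGN\_SS is the Stecker--Salamon flux. The flux normalizations are outdated, but they cancel in $R$. We use the two sets as examples of a softer and a harder spectrum.

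Table~\ref{tab} lists the resulting limits. The conditions for Eqs.~(\ref{Rmin}) and (\ref{Rmax}), including Eq.~(\ref{cond}), hold wherever these equations are used. For the $E^{-2}$ flux, one sterile neutrino cannot give $R$ above 1.44, while two reach 1.67 and three reach 1.95. For pion decay sources, a ratio of 1.8 would thus require at least three sterile states, and a ratio of 0.23 at least two. Bounds derived for $3+1$ mixing cannot be applied to larger sterile sectors.

The table also shows when $R$ is evidence for a sterile state at all. For the $E^{-2}$ flux, the $2+2$ and $1+3$ matrices of Ref.~\cite{DRS} give $R=0.81$ and $1.09$. Both values can be produced by three flavors with nonstandard mixing. Only $R<0.37$ or $R>1.18$ excludes every three flavor matrix.

The maximum for $n=1$ is exceptional. For the $E^{-2}$ flux, Eq.~(\ref{one}) shows that an unmixed $\nu_e$ allows at most $R=1.382$. The orthonormal rows
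\begin{equation}
U_e=\frac{(14,-\sqrt5,-\sqrt5,-2)}{\sqrt{210}}\ ,\quad
U_\mu=\frac{(1,\sqrt5,\sqrt5,2)}{\sqrt{15}}\ ,\quad
U_\tau=\frac{(0,1,-1,0)}{\sqrt2}
\label{ex}
\end{equation}
give $(F_e,F_\mu,F_\tau)=(1.0390,0.6787,0.6905)$ and $R=1.396$. The restriction $n\ge2$ in (B) is therefore necessary. Equation (\ref{n1}), with $p=s_e/W$ and $t=T/W$, gives $R\le1.44$. We have not closed this gap.

Our results have two further limits. We have not treated $t>p$, that is, observables that favor $\nu_\tau$ over both other flavors. Also, the extremal matrices differ from the measured vacuum mixing. The bounds hold for ordinary mass mixing, but reaching them requires new terms in the Hamiltonian at high energy. If those terms make $U$ depend on energy, Eqs.~(\ref{main}) and (\ref{fmu}) hold at each energy, and the limits on $R$ apply to energy ranges over which $U$ is constant.

\section{Conclusion}

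We have derived sharp inequalities among the active neutrino fluxes at the Earth for unitary mixing with any number $n$ of sterile flavors. For pion decay sources, and under the stated conditions on the response, they give the exact minimum of the shower to muon ratio for $n\ge1$ and the exact maximum for $n\ge2$. In each of these cases, the extreme is reached when one source flavor does not mix and the other is spread over the remaining eigenstates. For $n=1$ the maximum is known to about 3\% in the examples considered.

The allowed range keeps widening as sterile flavors are added, and its upper end grows linearly with $n$. Present data are consistent with three flavors. If larger detectors find an anomalous ratio, and the source composition and spectrum are known, the limits given here turn it into a lower bound on the number of sterile neutrinos that holds for every mixing matrix.

\begin{table}[h]
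\caption{Extreme values of the muon neutrino fraction, and of the upward shower to muon ratio above 10 TeV, for source ratios $1:2:0$. The intervals for $n=1$ follow from Eqs.~(\ref{n1}) and (\ref{ex}). The row $n=0$ is for comparison. It uses the result of Ref.~\cite{ABM} that the maximum of $xP_{\mu\tau}+yP_{e\tau}+zP_{e\mu}$ for three flavors is the largest of $0$, $(x+y+z)/3$, $x/2$ and $[(3x+y+z)^2-4yz]/(24x)$ and their cyclic permutations, where the last expression counts only if $9x^2\ge(y-z)^2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
 & \multicolumn{2}{c}{$f_\mu$} & \multicolumn{2}{c}{$E^{-2}$} & \multicolumn{2}{c}{AGN\_SS}\\
$n$ & min & max & $R_-$ & $R_+$ & $R_-$ & $R_+$\\
\hline
0 & 0.319 & 0.667 & 0.37 & 1.18 & 0.24 & 0.69\\
1 & 0.274--0.282 & 0.800 & 0.26 & 1.39--1.44 & 0.16 & 0.80--0.83\\
2 & 0.245 & 0.857 & 0.21 & 1.67 & 0.13 & 0.94\\
3 & 0.216 & 0.889 & 0.18 & 1.95 & 0.12 & 1.09\\
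5 & 0.176 & 0.923 & 0.15 & 2.52 & 0.10 & 1.37\\
10 & 0.121 & 0.957 & 0.13 & 3.93 & 0.09 & 2.06\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
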